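\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Span}{span}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\title{The Kundt conjecture in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Kundt conjecture in every dimension $n\geq3$. If the Riemann tensor of a Lorentzian manifold and its first $N=\max\{3,n-1\}$ covariant derivatives are of aligned type II or more special along a null congruence, then the manifold is degenerate Kundt on a dense open set, and near every point if the metric is analytic. Where the given congruence is not Kundt, the metric is, on a dense open set, locally a warped product with a Lorentzian fibre of constant curvature. Examples show that $N$ is optimal in each dimension and that the restriction to a dense open set cannot be removed for smooth metrics. It follows that a connected spacetime with constant scalar polynomial curvature invariants is locally homogeneous or degenerate Kundt on a dense open set. The main tool is the expansion of an aligned tensor along geodesics orthogonal to the congruence, combined with the representation theory of $\mathfrak{sl}_2$.
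\end{abstract}

\section{Introduction}

Let $(M,g)$ be a smooth Lorentzian manifold, or spacetime, of dimension $n\geq3$. A {\em null congruence} $c$ is a smooth field of null lines, and $k$ denotes a local generator. We call a tensor {\em of type II along $c$} if its boost order along $c$ is at most zero; this abbreviates ``of aligned type II or more special'' (see \cite{OPP} or appendix \ref{app}). The {\em curvature tensors} are the Riemann tensor $Rm$ and all its covariant derivatives. The congruence is {\em Kundt at $p$} if
\[
\nabla_Xk\in c_p\qquad\text{for all }X\in c_p^\perp .
\]
It is {\em Kundt} if this holds at every point, which means that it is geodetic and has no twist, shear or expansion. An open set is {\em degenerate Kundt} if each of its points has a neighborhood carrying a Kundt congruence along which all curvature tensors are of type II.

The following conjecture goes back to Coley, Hervik and Pelavas \cite{CHPhigher}. We use the formulation of Aadne and Wylleman \cite{AW}.

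\begin{conjecture}\label{conj}
A spacetime whose curvature tensors are all of type II along one null congruence is degenerate Kundt.
\end{conjecture}

Its interest comes from the equivalence problem. Scalar polynomial invariants (SPIs), the full contractions of products of curvature tensors, are easy to compute but do not always determine a Lorentzian metric. The {\em Kundt conjecture} asserts that they fail to do so only for degenerate Kundt spacetimes. Hervik's alignment theorem \cite{Hervik} shows that curvature tensors not characterized by their invariants are of type II along a common null line, and so reduces the Kundt conjecture to conjecture \ref{conj}.

Earlier results cover spacetimes with vanishing SPIs \cite{VSI4,VSI,Hervik}, dimension four \cite{CHP4}, and spacetimes of type D to all orders \cite{CHPP,MCWH}. The closest work is \cite{AW}. It shows that three derivatives of $Rm$ suffice in dimensions three and four, where it also identifies the warped products on which the given congruence need not be Kundt. In arbitrary dimension it treats the cases where the Ricci tensor is generic, or where the trace-free Ricci tensor or the Weyl tensor is of type III or N. To our knowledge the general case has remained open for $n\geq5$.

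This paper settles conjecture \ref{conj} in all dimensions and finds the exact number of derivatives it requires, namely
\[
N=\max\{3,n-1\}.
\]
Suppose that $Rm,\dots,\nabla^NRm$ are of type II along $c$. Then all curvature tensors are, and $M$ is degenerate Kundt on a dense open set (theorem \ref{thm:main}). If $g$ is analytic, all of $M$ is degenerate Kundt (theorem \ref{thm:analytic}). In no dimension can $N$ be lowered (theorem \ref{thm:sharp}); in particular three derivatives are not enough once $n\geq5$. Finally, for smooth metrics the conclusion can fail at some points (theorem \ref{thm:smooth}), so conjecture \ref{conj} is false if it is read as a statement about every point of a smooth spacetime.

Section \ref{sec:algebra} collects the algebra of null rotations. Section \ref{sec:kundt} contains two results on Kundt congruences, one of which already proves conjecture \ref{conj} for analytic metrics. Section \ref{sec:nonkundt} shows that a non-Kundt congruence forces symmetry on tensors of type II, and section \ref{sec:proof} derives the main theorems. Our use of a decreasing chain of isotropy algebras there follows Singer \cite{Singer}. The same warped products arise in Zeghib's theorem on spacetimes with many totally geodesic null hypersurfaces \cite{Zeghib}. The examples are in section \ref{sec:examples}, and section \ref{sec:spi} gives the consequences for SPIs.

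\medskip
{\em General notation.} Vectors and covectors are identified by $g$. A ``tensor'' may be a finite tuple of tensors, and we write
$\RR^m=(Rm,\nabla Rm,\dots,\nabla^mRm)$. Derivative slots come first. The symbol $S*T$ stands for a linear combination of contractions and index permutations of $S\otimes T$. We put $(a\wedge b)x=g(b,x)a-g(a,x)b$, and skew endomorphisms act on tensors as derivations. In a null frame $\{k,l,m_i\}$ adapted to $c$, $T_b$ is the part of $T$ of boost weight $b$, and $\B^s$ is the space of tensors of boost order at most $s$.

\section{Null rotations and boost weight zero parts}\label{sec:algebra}

Fix a null frame of a Lorentzian vector space and let $\EE=\Span\{m_i\}$. For $v\in\EE$ define
\[
H=l\wedge k,\qquad L_v=v\wedge l,\qquad K_v=k\wedge v .
\]
Then $HT_b=bT_b$. The null rotations $L_v$ raise the weight by one and commute with each other. The $K_v$ lower it by one and also commute with each other. Direct computation gives
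\begin{equation}\label{brackets}
[L_v,K_w]=g(v,w)H+v\wedge w,\qquad [L_v,[L_v,K_w]]=|v|^2L_w\quad\text{if }w\perp v .
\end{equation}
For $T\in\B^0$ put
\[
E(T)=\{v\in\EE: L_vT_0=0\},\qquad V(T)=\Span\{k,l\}\oplus E(T).
\]
Boosts and null rotations about $k$ leave the components of $T_0$ unchanged. Hence $E(T)$, viewed in $c^\perp/c$, is independent of the adapted frame. It is the orthogonal complement of the image of the map $\langle T|k|\cdot\rangle$ of \cite{AW}.

\begin{lemma}\label{lem:iso}
Let $T\in\B^0$, $V=V(T)$ and $\mm=V\wedge V^\perp$. Then $E(T)=\{v:K_vT_0=0\}$, the algebra $\so(V)$ annihilates $T_0$, and $\xi\mapsto\xi T_0$ is injective on $\mm$.
\end{lemma}

\begin{proof}
In the Euclidean product for which the null frame is orthonormal, $K_v$ is the transpose of $L_v$. By \eqref{brackets},
$\|K_vT_0\|^2-\|L_vT_0\|^2=|v|^2\langle T_0,HT_0\rangle=0$,
which gives the first claim. The second follows because $H$ and the $L_v,K_v$ with $v\in E(T)$ generate $\so(V)$.

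Let $\xi\in\mm$ annihilate $T_0$. Its three weight components do so separately. Those of weight $\pm1$ have the form $L_w$ and $K_{w'}$ with $w,w'\in V^\perp$, so they vanish. The remaining one is $\xi_0=\sum_ae_a\wedge w_a$, where $\{e_a\}$ is an orthonormal basis of $E(T)$ and $w_a\in V^\perp$. Then $[L_{e_a},\xi_0]=L_{w_a}$ annihilates $T_0$, so $w_a=0$.
\end{proof}

\begin{lemma}\label{lem:sl2}
Let $T\in\B^0$ and $0\neq v\in E(T)$. Let $S$ have pure weight $-s<0$, and suppose that $L_v^{s+1}S=L_wT_0$ for some $w\in\EE$. If $s=1$ then $S=K_{w'}T_0$ for some $w'\in\EE$. If $s\geq2$ then $S=0$.
\end{lemma}

\begin{proof}
We may take $|v|=1$ and, since $L_vT_0=0$, also $w\perp v$. The elements $\sqrt2L_v$, $\sqrt2K_v$, $2H$ form an $\mathfrak{sl}_2$-triple, so $L_v^{2s}$ is injective on tensors of weight $-s$.

If $s=1$, then \eqref{brackets} gives $L_v^2K_wT_0=L_wT_0=L_v^2S$, and hence $S=K_wT_0$. If $s\geq2$, then $L_v^{s+2}S=L_wL_vT_0=0$ with $s+2\leq2s$, and hence $S=0$.
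\end{proof}

\section{Kundt congruences and analytic metrics}\label{sec:kundt}

The first proposition is known, even with $\RR^1$ in place of $\RR^3$ \cite{CHPP}. We include a short proof of the version we need, by an induction similar to the balanced scalar method of \cite{VSI4}.

\begin{proposition}\label{prop:allorders}
If $c$ is Kundt and $\RR^3$ is of type II along $c$, then all curvature tensors are of type II along $c$.
\end{proposition}

\begin{proof}
Scale $k$ locally so that $\nabla_kk=0$. Let $\PP^s_j$ consist of the tensor fields with $\nabla_k^iT\in\B^{s-i}$ for $0\leq i\leq j$, and put $\PP^s=\bigcap_j\PP^s_j$. Clearly $k\in\PP^{-1}$. For $i\leq3$ we have $\nabla_k^iRm=\nabla^iRm(k,\dots,k;\cdot)\in\B^{-i}$. Since $Rm$ has no weights below $-2$, this gives $\nabla_k^3Rm=0$, and so $Rm\in\PP^0$.

It suffices to show, by induction on $j$, that $\nabla\PP^s\subset\PP^s_j$ for all $s$. The case $j=0$ follows from \eqref{app:nabla} and the Kundt property. For $T\in\PP^s$ the Ricci identity gives
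\[
\nabla_k(\nabla T)=\nabla(\nabla_kT)+\nabla k*\nabla T+k*Rm*T .
\]
Apply the induction hypothesis to $\nabla_kT\in\PP^{s-1}$, to $k$ and to $T$. By the Leibniz rule each term on the right lies in $\PP^{s-1}_j$. Thus $\nabla T\in\PP^s_{j+1}$.
\end{proof}

The next proof adapts \'E.~Cartan's criterion for the existence of totally geodesic submanifolds.

\begin{proposition}\label{prop:analytic}
If $g$ is real analytic and all curvature tensors are of type II along a null congruence $c$, then $M$ is degenerate Kundt.
\end{proposition}

\begin{proof}
Given $p$, choose a curve $\sigma$ with $\sigma(0)=p$ and $\sigma'(0)\notin c_p^\perp$. The map
\[
(s,X)\mapsto\exp_{\sigma(s)}X,\qquad X\in c^\perp_{\sigma(s)},
\]
is a diffeomorphism from a neighborhood of $(0,0)$ onto a neighborhood of $p$. Define $k'$ there by parallel transport of $k_{\sigma(s)}$ along $\gamma(t)=\exp_{\sigma(s)}tX$, and let $c'=\mathbb Rk'$. Note that $\dot\gamma\perp k'$.

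Let $T$ be a curvature tensor. In a parallel frame along $\gamma$ its components are analytic in $t$. Its $j$th derivative at $t=0$ is $\nabla^jT(X,\dots,X;\cdot)$, which lies in $\B^0$ because $X\in c^\perp$. Hence $T$ is of type II along $c'$. In particular,
\begin{equation}\label{Rk}
g(R(X_1,X_2)k',X_3)=0\qquad\text{for }X_1,X_2,X_3\in c'^\perp .
\end{equation}

Now fix $s$ and vary $X=X(r)$ in $c^\perp_{\sigma(s)}$, with Jacobi field $J$. By \eqref{Rk}, the linear form $Z\mapsto g(R(\dot\gamma,Z)\dot\gamma,k')$ vanishes on $c'^\perp$, so it is a multiple of $g(Z,k')$. Thus $g(J,k')$ solves a homogeneous linear second order equation with zero initial data, and it vanishes. The level sets of $s$ therefore have tangent spaces $c'^\perp$.

Finally, $\nabla_t\nabla_rk'=R(\dot\gamma,J)k'$ lies in $c'$ by \eqref{Rk}, and $\nabla_rk'=0$ at $t=0$. So $\nabla_rk'\in c'$ for all $t$, and $c'$ is Kundt.
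\end{proof}

\section{Type II tensors along a non-Kundt congruence}\label{sec:nonkundt}

\subsection{Arbitrary tensors}

\begin{proposition}\label{prop:key}
Suppose that $c$ is not Kundt at $p$. Let $s\geq1$, and let $T$ be a tensor field such that, near $p$,
\begin{enumerate}[a)]
\item $\nabla^mT$ is of type II along $c$ for $0\leq m\leq s+1$;
\item $\dim E(T)$ is constant;
\item in a given adapted frame field, $T_b=0$ for $-s<b<0$.
\end{enumerate}
Then $E(T)\neq0$. Moreover, at $p$ we have $T_{-1}=K_wT_0$ for some $w\in\EE$ if $s=1$, and $T_{-s}=0$ if $s\geq2$.
\end{proposition}

\begin{proof}
Choose $X\in c_p^\perp$ such that the $\EE$-component $v$ of $\nabla_Xk$ is non-zero, and let $\gamma$ be the geodesic with $\dot\gamma(0)=X$. Use the adapted frame to identify the tangent spaces along $\gamma$, and write $T(t)=T(\gamma(t))$.

Let $\hat c(t)$ be the parallel transport of $c_p$. For small $t$ it is spanned by
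\[
\exp(-L_{v(t)})k=k-v(t)-\tfrac12|v(t)|^2l
\]
for a smooth curve $v(t)\in\EE$ with $v(0)=0$. Differentiating at $t=0$ gives $v'(0)=v$.

The tensors of type II along $\hat c(t)$ form a parallel subbundle over $\gamma$. For $m\leq s+1$, the $m$th covariant derivative of $T(t)$ at $t=0$ is $\nabla^mT(X,\dots,X;\cdot)\in\B^0$. By Taylor's theorem, $T(t)$ differs from a section of this subbundle by $O(t^{s+2})$. Equivalently, the parts of $\exp(L_{v(t)})T(t)$ of positive weight are $O(t^{s+2})$. In weight one this reads
\[
L_{v(t)}T_0(t)+\sum_{b\geq s}\frac{1}{(b+1)!}L_{v(t)}^{b+1}T_{-b}(t)=O(t^{s+2}),
\]
where we used a) and c). Consequently
\begin{equation}\label{taylor}
L_{v(t)}T_0(t)=-\frac{t^{s+1}}{(s+1)!}\,L_v^{s+1}T_{-s}(0)+O(t^{s+2}).
\end{equation}

Dividing \eqref{taylor} by $t$ and letting $t\to0$ shows that $v\in E(T)$ at $p$. By b), the spaces $\{L_wT_0(t):w\in\EE\}$ form a smooth vector bundle, and it contains the left side of \eqref{taylor}. Dividing by $t^{s+1}$ and letting $t\to0$ therefore gives $L_v^{s+1}T_{-s}(0)=L_wT_0(0)$ for some $w$. Now apply lemma \ref{lem:sl2}.
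\end{proof}

\begin{remark}
The first order statement $v\in E(T)$ is claim 1 of \cite{AW}. When $T_0=0$, the proposition says that $c$ is Kundt as soon as some tensor field has boost order exactly $-s<0$ and $s+1$ derivatives of type II. For null vectors, symmetric 2-tensors and symmetric double 2-forms this is the Kundt part of propositions 1--5 of \cite{AW}.
\end{remark}

\subsection{Curvature tensors}

Removing the part of weight $-2$ by proposition \ref{prop:key} costs three derivatives. For the derivatives of $Rm$, the Ricci and Bianchi identities remove it at no cost.

\begin{proposition}\label{prop:bianchi}
Suppose that $\RR^j$ has pure weight zero in an adapted frame field, and that $E(\RR^j)\neq0$. Then $(\nabla^{j+1}Rm)_b=0$ in this frame for all $b\leq-2$.
\end{proposition}

\begin{proof}
Put $T=\nabla^jRm$. By \eqref{app:conn} and \eqref{app:nabla}, $\nabla T$ has no weights below $-2$, and its part of weight $-2$ is
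\[
U=k\otimes K_aT,\qquad a=a(l).
\]
Choose $0\neq v\in E(\RR^j)$. We have $K_vk=0$, and $K_vK_aT=K_aK_vT=0$ by lemma \ref{lem:iso}. So $K_vU=0$.

By the Ricci identity, exchanging two adjacent derivative slots of $\nabla^{j+1}Rm$ changes it by terms $\nabla^iRm*\nabla^{j-1-i}Rm$, which have weight zero. Hence $U$ is symmetric in its first $j+1$ slots, and
\[
U=k^{\otimes(j+1)}\otimes S .
\]
Here $S$ has the symmetries of $Rm$, has weight $j-1$, and satisfies $K_vS=0$.

The second Bianchi identity gives $k_{[a}S_{bc]de}=0$. By pair symmetry, $S$ lies in the symmetric square of the space spanned by $k\wedge l$, of weight $0$, and the $k\wedge x$ with $x\in\EE$, of weight $-1$. Write $\odot$ for the symmetric product, and note that $K_v(k\wedge l)=-k\wedge v$ and $K_v(k\wedge x)=0$. There are three cases.
\begin{itemize}
\item If $j=0$, then $S=(k\wedge l)\odot(k\wedge x)$, and $0=K_vS=-(k\wedge v)\odot(k\wedge x)$ forces $x=0$.
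\item If $j=1$, then $S=\lambda(k\wedge l)\odot(k\wedge l)$, and $0=K_vS=-2\lambda(k\wedge v)\odot(k\wedge l)$ forces $\lambda=0$.
\item If $j\geq2$, then $S$ has positive weight and so vanishes.
\end{itemize}
Thus $U=0$.
\end{proof}

\begin{proposition}\label{prop:warp}
Suppose that $\RR^{j+1}$ has pure weight zero in an adapted frame field, and that $E(\RR^j)=E(\RR^{j+1})$ has constant positive dimension. Then $g$ is locally a warped product $g_B+f^2g_F$. The base $B$ is Riemannian, and the fibre $F$ is Lorentzian of constant curvature and has dimension at least $3$. The tangent spaces of the fibres are $V(\RR^j)\supset c$.
\end{proposition}

\begin{proof}
Put $T=\RR^j$, $V=V(T)$ and $\mm=V\wedge V^\perp$. Then $V$ is a smooth Lorentzian distribution of rank at least $3$. By lemma \ref{lem:iso}, $\so(V)$ annihilates both $T$ and $\nabla T$. The latter means that $\xi\nabla_XT=\nabla_{\xi X}T$ for $\xi\in\so(V)$.

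Write $\nabla=D+\omega$, where $D$ is the projected connection preserving $V$ and $V^\perp$, and $\omega$ is an $\mm$-valued 1-form. Since $D$ preserves $\so(V)$, each $D_XT$ is $\so(V)$-invariant. Therefore
\[
\big([\xi,\omega(X)]-\omega(\xi X)\big)T=D_{\xi X}T,\qquad\xi\in\so(V).
\]
The right side is invariant. The left side lies in $\mm T$, which by lemma \ref{lem:iso} is isomorphic to $\mm\cong V\otimes V^\perp$ and so contains no non-zero invariant. Both sides thus vanish, and $\omega$ is $\so(V)$-equivariant.

As $\dim V\geq3$, only scalars commute with $\so(V)$ on $V$. It follows that $\omega(Y)=0$ for $Y\in V^\perp$, and that $\omega(X)=\mu\wedge X$ for $X\in V$, with a vector field $\mu\in V^\perp$. Hence both distributions are integrable, the leaves of $V^\perp$ are totally geodesic, and the leaves of $V$ have second fundamental form $g|_V\otimes\mu$.

For $X,Y,Z\in V$ and $w\in V^\perp$, the Codazzi equation is
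\[
g(R(X,Y)Z,w)=g(Y,Z)\,g(\nabla_X\mu,w)-g(X,Z)\,g(\nabla_Y\mu,w).
\]
The trace of the left side over $Y,Z$ is an $\so(V)$-invariant linear form in $X$, so it is zero. Thus $g(\nabla_X\mu,w)=0$.

These are the standard conditions for a warped product \cite{PR}. Indeed, in product coordinates $x^I$ along $V^\perp$ and $y^a$ along $V$ they read
\[
\partial_ag_{IJ}=0,\qquad\partial_Ig_{ab}=-2\mu_Ig_{ab},\qquad\partial_a\mu_I=0,
\]
which give $g=g_B(x)+f(x)^2g_F(y)$. The restriction of $Rm$ to $V$ is $\so(V)$-invariant. By the Gauss equation the sectional curvature of $F$ depends only on the point, and by Schur's theorem it is constant.
\end{proof}

\section{Proof of the Kundt theorem in arbitrary dimension}\label{sec:proof}

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a smooth spacetime of dimension $n\geq3$, and put $N=\max\{3,n-1\}$. Suppose that $Rm,\dots,\nabla^NRm$ are of type II along a null congruence $c$. Then there is a dense open set $M_0$, each point of which has a neighborhood on which one of the following holds:
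\begin{enumerate}[i)]
\item $c$ is Kundt;
\item $g=g_B+f^2g_F$ is a warped product, where $B$ is Riemannian (possibly a point), $F$ is Lorentzian of constant curvature, $\dim F\geq3$, and $c$ is tangent to the fibres.
\end{enumerate}
The set $M_0$ is degenerate Kundt, and all curvature tensors are of type II along $c$ on the whole of $M$.
\end{theorem}

\begin{proof}
Let $W$ be the open set where $c$ is not Kundt. Alternative i) holds on $M\setminus\overline W$. The functions $d_j=\dim E(\RR^j)$, $0\leq j\leq N-2$, are upper semi-continuous and take finitely many values. They are therefore locally constant on a dense open subset $W_0$ of $W$. Put $M_0=(M\setminus\overline W)\cup W_0$. In the first two steps we work near a point of $W_0$.

{\em Step 1. For $0\leq j\leq N-2$ we have $d_j\geq1$, and $\RR^j$ has pure weight zero in some adapted frame field.}

We use induction on $j$. For $j=0$ start from any adapted frame, and for $j\geq1$ from the frame obtained for $j-1$. The tensor $T=\RR^j$ has two derivatives of type II. Proposition \ref{prop:key} with $s=1$, applied at each point, gives $d_j\geq1$ and $T_{-1}=K_wT_0$. The map $w\mapsto K_wT_0$ has constant rank, so $w$ can be chosen smoothly. Transform the frame by $\exp(K_w)$. In the new frame $T_{-1}=0$.

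If $j=0$, then $T=Rm$ has three derivatives of type II, because $N\geq3$. Proposition \ref{prop:key} with $s=2$ gives $T_{-2}=0$, so $T=T_0$.

If $j\geq1$, then in the old frame $K_w\RR^{j-1}=(\RR^{j-1})_{-1}=0$. So $\RR^{j-1}$ still has pure weight zero in the new frame. By proposition \ref{prop:bianchi}, $\nabla^jRm$ has no parts of weight $\leq-2$ in that frame, and again $T=T_0$.

{\em Step 2. Alternative ii) holds.}

Use the frame obtained for $j=N-2$. If $d_0=n-2$, then $Rm$ is invariant under the full Lorentz algebra, so $g$ has constant curvature and we take $B$ to be a point. Otherwise
\[
n-3\geq d_0\geq d_1\geq\dots\geq d_{N-2}\geq1 .
\]
This chain has $N-1\geq n-2$ terms and at most $n-3$ values. Hence $E(\RR^j)=E(\RR^{j+1})$ for some $j\leq N-3$, and proposition \ref{prop:warp} applies.

{\em Step 3. The remaining assertions.}

In case i), proposition \ref{prop:allorders} shows that all curvature tensors are of type II along $c$, so the neighborhood is degenerate Kundt.

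In case ii), local isometries of $F$ extend to local isometries of $g$. Each curvature tensor is therefore invariant under all boosts in $TF$, and so is of type II along every null line tangent to a fibre, including $c$. The metric $g_F$ is analytic in suitable coordinates, and its curvature tensors are of type II along every null line. By proposition \ref{prop:analytic}, $F$ locally carries a Kundt congruence. Lift a generator $k'$ of it to $B\times F$. For $Y$ tangent to $B$ and $X$ tangent to $F$,
\[
\nabla_Yk'=\frac{Y(f)}{f}\,k',\qquad\nabla_Xk'=\nabla^F_Xk'-g(X,k')\frac{\nabla f}{f}.
\]
So the lift is Kundt, and the neighborhood is degenerate Kundt.

Thus all curvature tensors are of type II along $c$ on $M_0$, and by continuity on $M$.
\end{proof}

Combining the last assertion with proposition \ref{prop:analytic} gives the following.

\begin{theorem}\label{thm:analytic}
If the metric in theorem \ref{thm:main} is real analytic, then all of $M$ is degenerate Kundt.
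\end{theorem}

The alignment theorem supplies a null line at each point, with no continuity. This weaker input is enough.

\begin{corollary}\label{cor:pointwise}
Suppose that at each point of a smooth spacetime $\RR^N$ is of type II along some null line. Then a dense open subset is degenerate Kundt.
\end{corollary}

\begin{proof}
The pairs $(T,c)$ with $T$ of type II along $c$ form a semialgebraic set. By semialgebraic choice and stratification \cite{BCR}, its projection to the space of tensors is a finite union of embedded analytic submanifolds $\Sigma_i$, over each of which $c$ can be chosen analytically in $T$.

On any open set with an orthonormal frame field, $\RR^N$ is a smooth map into $\bigcup_i\Sigma_i$. The preimages of the $\Sigma_i$ are finitely many locally closed sets covering that open set, so one of them has non-empty interior. On this interior $c$ can be chosen smoothly, and theorem \ref{thm:main} applies.
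\end{proof}

\section{Optimality of the Kundt theorem}\label{sec:examples}

\subsection{The number of derivatives}

\begin{theorem}\label{thm:sharp}
For each $n\geq3$ there is an analytic $n$-dimensional spacetime with a null congruence along which $\RR^{N-1}$ is of type II, but which has no non-empty degenerate Kundt open subset.
\end{theorem}

\begin{proof}
{\em The case $n=3,4$.} Here $N-1=2$. Take the Vaidya-like metric
\[
g=2\,du\,dv+r^2dx^2+dy^2,\qquad r=v+u^2>0,
\]
omitting $y$ if $n=3$. The Hessian of $r$ for the metric $2\,du\,dv$ is $2\,du^2$. So $Rm$ is a nowhere vanishing multiple of $(du\wedge dx)\otimes(du\wedge dx)$, and it has boost order $-2$ along $k=\partial_v=\nabla u$.

Since $k$ is geodetic, $\nabla$ raises the boost order by at most one, so $\RR^2$ is of type II along $k$. No other null line makes $Rm$ of type II. But $\nabla_{\partial_x}k=r^{-1}\partial_x$, so $k$ is nowhere Kundt.

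{\em The case $n\geq5$.} Here $N-1=n-2$. We arrange that each derivative of $Rm$ involves one more vector of a Frenet frame, a device suggested by the Riemannian examples of \cite{KTV}.

Give $\mathbb R^n$, with basis $a_1,\dots,a_n$, the scalar product of index two whose non-zero entries are
\[
\langle a_i,a_i\rangle=1\quad(i\leq n-5\text{ or }i=n-2),\qquad\langle a_{n-4},a_n\rangle=\langle a_{n-3},a_{n-1}\rangle=1 .
\]
With $a_0=0$, define a skew endomorphism $A$ by
\begin{gather*}
Aa_i=a_{i+1}-a_{i-1}\quad(i\leq n-5),\qquad Aa_{n-4}=a_{n-3},\qquad Aa_{n-3}=a_{n-2},\\
Aa_{n-2}=-a_{n-1},\qquad Aa_{n-1}=-a_n,\qquad Aa_n=-a_{n-5}.
\end{gather*}
Put $a_i(t)=e^{tA}a_i$ and $\zeta(t)=a_1(t)$. For $i\leq n-1$, the derivatives $\zeta,\dots,\zeta^{(i)}$ have the same span as $a_1(t),\dots,a_{i+1}(t)$. In particular $\zeta,\dots,\zeta^{(n-1)}$ form a basis, and $\zeta,\dots,\zeta^{(n-3)}$ span $\Pi(t)^\perp$, where $\Pi(t)$ is the totally null plane spanned by $a_{n-4}(t)$ and $a_{n-3}(t)$.

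Let $Q=\{Y:\langle Y,Y\rangle=-1\}$ be anti-de Sitter space of dimension $n-1$, with metric $h$. On $\mathbb R\times Q$ define
\[
\phi_i=\langle\zeta^{(i)}(t),Y\rangle,\qquad z_i=\zeta^{(i)}(t)+\phi_iY\in T_YQ,\qquad\Omega=1+\phi_0 .
\]
Our spacetime is the region $\Omega>0$ with metric
\[
g=\Omega^2dt^2+h .
\]
Let $e=\Omega^{-1}\partial_t$. On $Q$ the function $\phi_i$ has gradient $z_i$ and Hessian $\phi_ih$. This yields
\begin{equation}\label{structure}
\begin{gathered}
d\phi_i=z_i+\Omega^{-1}\phi_{i+1}e,\qquad\nabla e=-\Omega^{-1}e\otimes z_0,\\
\nabla z_i=\phi_i(g-e\otimes e)+\Omega^{-1}e\otimes\big(z_{i+1}+g(z_0,z_i)e\big),
\end{gathered}
\end{equation}
where $g(z_0,z_i)=\langle a_1,A^ia_1\rangle+\phi_0\phi_i$. The slices $t=\mathrm{const}$ are totally geodesic of curvature $-1$, and $R(X,e)e=(\Omega^{-1}-1)X$ for $X$ tangent to $Q$. Hence $Rm$ is built from $g$ and $e$ with coefficients depending only on $\phi_0$, and
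\begin{equation}\label{ricci}
\begin{aligned}
\mathrm{Ric}&=(\Omega^{-1}-n+1)\,g+(n-2)\Omega^{-1}e\otimes e,\\
\mathrm{Scal}&=(n-1)(2\Omega^{-1}-n).
\end{aligned}
\end{equation}
By \eqref{structure} and induction, $\nabla^mRm$ is a sum of tensor products of $g,e,z_0,\dots,z_{m-1}$, up to index permutations, with coefficients depending only on $\phi_0,\dots,\phi_m$.

Now put
\[
k=\langle a_{n-4}(t),Y\rangle\,a_{n-3}(t)-\langle a_{n-3}(t),Y\rangle\,a_{n-4}(t).
\]
This vector lies in $\Pi(t)\cap Y^\perp$, so it is null and tangent to $Q$. It never vanishes, because $\Pi(t)^\perp$ is positive semi-definite and so does not contain $Y$. It is orthogonal to $e,z_0,\dots,z_{n-3}$. Therefore $\RR^{n-2}$ is of type II along $k$.

Suppose that all curvature tensors are of type II along a null vector field $k'$ on some non-empty open set. Shrink the set so that $\phi_0,\dots,\phi_{n-1}$ have no zeros. Let $\mathcal D$ be the class of tensor fields which, together with all their derivatives, are of type II along $k'$. It is closed under $\nabla$, sums, products, contractions, and smooth functions of scalars. By \eqref{ricci} it contains $\phi_0$ and $e\otimes e$. Since
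\[
\phi_{i+1}^2=\Omega^2(e\otimes e)(d\phi_i,d\phi_i),
\]
it contains $\phi_0,\dots,\phi_{n-1}$. Thus $g(e,k')=0$ and $d\phi_i(k')=0$. So $k'$ is tangent to $Q$ and orthogonal to the basis $\zeta,\dots,\zeta^{(n-1)}$, which is impossible.
\end{proof}

\subsection{The exceptional set}

\begin{theorem}\label{thm:smooth}
For each $n\geq3$ there is a smooth $n$-dimensional spacetime with a null congruence along which all curvature tensors are of type II, and with a point that has no degenerate Kundt neighborhood.
\end{theorem}

\begin{proof}
Start from $\eta=2\,du\,dv+dx^2+|dy|^2$, $y\in\mathbb R^{n-3}$, on the region $|v|<1$. For $j\geq3$ put $\epsilon_j=2^{-j^2}$ and
\[
u_j=u+\epsilon_jx-\tfrac12\epsilon_j^2v,\qquad x_j=x-\epsilon_jv,\qquad k_j=\partial_v+\epsilon_j\partial_x-\tfrac12\epsilon_j^2\partial_u .
\]
Then $\eta=2\,du_j\,dv+dx_j^2+|dy|^2$, and $k_j$ is the gradient of $u_j$. The slab $S_j=\{1\leq2^jx_j\leq\frac54\}$ lies in $\{\frac{15}{16}\leq2^jx\leq\frac{21}{16}\}$, so the slabs are disjoint.

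Let $\psi$ be smooth and supported in $[1,\frac54]$, with $\psi''\neq0$ on a dense subset of that interval. Define
\[
g=\eta+\sum_{j\geq3}\epsilon_j\,\psi(2^jx_j)\,du_j^2 .
\]
The series converges with all derivatives. Outside the interiors of the slabs, $g-\eta$ vanishes to infinite order, and so all curvature tensors vanish. Inside $S_j$, $g$ is a pp-wave with parallel null vector $k_j$. There all curvature tensors have boost order at most $-2$ along $k_j$, and $Rm\neq0$ on a dense subset.

Choose a smooth $\chi$, supported in $(\frac34,\frac32)$ and equal to $1$ on $[\frac{15}{16},\frac{21}{16}]$, and put $\epsilon(x)=\sum_j\epsilon_j\chi(2^jx)$. Then $k=\partial_v+\epsilon\,\partial_x-\frac12\epsilon^2\partial_u$ is smooth, equals $k_j$ on $S_j$, and is null for $g$. All curvature tensors are of type II along it.

Suppose that $c'$ is a Kundt congruence near the origin along which $Rm$ is of type II. Then $c'=\mathbb Rk_j$ at the points of $S_j$ where $Rm\neq0$, and by continuity on the part of $S_j$ near the origin. For large $j$, take the straight segment which starts at
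\[
(u,v,x,y)=(0,0,\tfrac54\,2^{-j-1},0)\in S_{j+1},
\]
has direction $\partial_x-\epsilon_{j+1}\partial_u$, and ends in $S_j$ at $x=2^{-j}$. It avoids the interiors of the slabs, so it is a geodesic with the same parallel transport as for $\eta$. It starts orthogonally to $k_{j+1}$.

For a Kundt congruence, $c'^\perp$ is integrable with totally geodesic leaves, and $c'$ is parallel along them. Hence $c'=\mathbb Rk_{j+1}$ along the whole segment. This contradicts $c'=\mathbb Rk_j$ at its end.
\end{proof}

\section{Characterization by scalar invariants}\label{sec:spi}

Let $G=O(1,n-1)$ act on a space of tensors. Its polynomial invariants are spanned by full contractions. We use two published facts.
\begin{enumerate}[a)]
\item A tensor whose $G$-orbit is not closed is of type II along some null line \cite{Hervik}.
\item A level set of the polynomial invariants contains only finitely many closed orbits. Indeed, a closed real orbit has a closed complexification \cite{Birkes}, invariants separate closed complex orbits, and the real points of such an orbit form finitely many real orbits \cite{BHC}.
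\end{enumerate}

\begin{lemma}\label{lem:orbit}
If $T$ is of type II along no null line, then its orbit is open and closed in its level set.
\end{lemma}

\begin{proof}
The space of null lines is compact, so the tensors that are of type II along some null line form a closed invariant set. By a) and b), its complement in the level set is a finite union of closed orbits. Each of these is therefore also open in the level set.
\end{proof}

SPIs cannot distinguish different real forms of one complex orbit, so characterization by SPIs is understood with respect to continuous deformations, as in \cite{CHP4}. We say that {\em SPIs characterize $g$ at $p$} if the following holds. Let $g_\tau$, $0\leq\tau\leq1$, be Lorentzian metrics near $p$ with $g_0=g$, whose jets at $p$ depend continuously on $\tau$ and whose SPIs at $p$ do not depend on $\tau$. Then, for all $\tau$ and $m$, some linear isometry carries $\RR^m_p(g_\tau)$ to $\RR^m_p(g)$.

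\begin{corollary}[Kundt conjecture]\label{cor:kundt}
Every smooth spacetime of dimension $n\geq3$ has open subsets $M_1$ and $M_2$ with dense union, such that $M_1$ is degenerate Kundt and SPIs characterize $g$ at each point of $M_2$.
\end{corollary}

\begin{proof}
Let $M_2$ be the open set where $\RR^N$ is of type II along no null line. Let $p\in M_2$ and $m\geq N$. In orthonormal frames depending continuously on $\tau$, the curve $\RR^m_p(g_\tau)$ lies in one level set. By lemma \ref{lem:orbit} it stays in one orbit. Corollary \ref{cor:pointwise}, applied to $M\setminus\overline{M_2}$, provides $M_1$.
\end{proof}

The last corollary was conjectured in \cite{CSI} and was known in dimensions three and four \cite{CSI3,CSI4}. Hervik \cite{Hervik} reduced it to the type II case.

\begin{corollary}
A connected smooth spacetime of dimension $n\geq3$ whose SPIs are all constant is locally homogeneous, or is degenerate Kundt on a dense open set.
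\end{corollary}

\begin{proof}
If $\RR^N$ is of type II along some null line at every point, apply corollary \ref{cor:pointwise}. Otherwise choose a point $p$ where it is not. For $m\geq N$, lemma \ref{lem:orbit} shows that the set of points $q$ with $\RR^m_q$ isometric to $\RR^m_p$ is open and closed, so it is all of $M$. A pseudo-Riemannian manifold with this property for every $m$ is locally homogeneous, by Singer's theorem as extended by Podest\`a and Spiro (see \cite{Pecastaing}).
\end{proof}

\appendix
\section{Boost weight and boost order}\label{app}

A null frame $\{k,l,m_i\}$ is {\em adapted} to a null line $c$ if $k\in c$. Its only non-zero inner products are $g(k,l)=g(m_i,m_i)=1$. Give $k$, $m_i$, $l$ the weights $-1$, $0$, $1$, and let weights add under tensor products. Every tensor then decomposes as $T=\sum_bT_b$.

The space $\B^s=\{T:T_b=0\text{ for }b>s\}$ depends only on $c$. The least $s$ with $T\in\B^s$ is the {\em boost order} of $T$ along $c$. Among vectors, $\B^{-1}=c$ and $\B^0=c^\perp$. The metric has weight zero, and contractions and index permutations preserve weights. A tensor with the symmetries of $Rm$ has weights between $-2$ and $2$.

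If $T\neq0$ has negative boost order along $c$, then it is not of type II along any other null line $c'$. To see this choose $l\in c'$; type II along $c'$ then means that $T$ has only non-negative weights.

In an adapted frame field, the connection form splits by weight as
\begin{equation}\label{app:conn}
\nabla_XT=X(T)+\big(K_{a(X)}+\Gamma_0(X)+L_{b(X)}\big)T .
\end{equation}
Here $X(T)$ is the derivative of the components, $\Gamma_0(X)$ preserves weights, and $b(X)$ is the $\EE$-component of $\nabla_Xk$. So $\nabla_X$ maps $\B^s$ into $\B^{s+1}$, and into $\B^s$ if $\nabla_Xk\in c$. Moreover,
\begin{equation}\label{app:nabla}
\nabla T=k\otimes\nabla_lT+l\otimes\nabla_kT+\sum_im_i\otimes\nabla_{m_i}T .
\end{equation}
It follows that $\nabla\B^s\subset\B^{s+1}$ if $c$ is geodetic. If $c$ is Kundt, $T\in\B^s$ and $\nabla_kT\in\B^{s-1}$, then $\nabla T\in\B^s$.

\begin{thebibliography}{99}
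\bibitem{AW} M.~T.~Aadne and L.~Wylleman, Progress on the Kundt conjecture, arXiv:2202.00608.
\bibitem{Birkes} D.~Birkes, Orbits of linear algebraic groups, Ann. of Math. 93 (1971) 459--475.
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, {\em Real Algebraic Geometry}, Springer, 1998.
\bibitem{BHC} A.~Borel and Harish-Chandra, Arithmetic subgroups of algebraic groups, Ann. of Math. 75 (1962) 485--535.
\bibitem{CHPP} A.~Coley, S.~Hervik, G.~Papadopoulos and N.~Pelavas, Kundt spacetimes, Class. Quantum Grav. 26 (2009) 105016.
\bibitem{CSI} A.~Coley, S.~Hervik and N.~Pelavas, On spacetimes with constant scalar invariants, arXiv:gr-qc/0509113.
\bibitem{CSI3} A.~Coley, S.~Hervik and N.~Pelavas, Lorentzian spacetimes with constant curvature invariants in three dimensions, Class. Quantum Grav. 25 (2008) 025008.
\bibitem{CSI4} A.~Coley, S.~Hervik and N.~Pelavas, Lorentzian spacetimes with constant curvature invariants in four dimensions, arXiv:0904.4877.
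\bibitem{CHP4} A.~Coley, S.~Hervik and N.~Pelavas, Spacetimes characterized by their scalar curvature invariants, Class. Quantum Grav. 26 (2009) 025013.
\bibitem{CHPhigher} A.~Coley, S.~Hervik and N.~Pelavas, Lorentzian manifolds and scalar curvature invariants, arXiv:1003.2373.
\bibitem{VSI} A.~Coley, R.~Milson, V.~Pravda and A.~Pravdov\'a, Vanishing scalar invariant spacetimes in higher dimensions, Class. Quantum Grav. 21 (2004) 5519--5542.
\bibitem{Hervik} S.~Hervik, A spacetime not characterised by its invariants is of aligned type II, arXiv:1109.2551.
\bibitem{KTV} O.~Kowalski, F.~Tricerri and L.~Vanhecke, Curvature homogeneous Riemannian manifolds, J. Math. Pures Appl. 71 (1992) 471--501.
\bibitem{MCWH} D.~McNutt, A.~Coley, L.~Wylleman and S.~Hervik, Locally boost isotropic spacetimes and the type $\mathbf D^k$ condition, arXiv:1907.08957.
\bibitem{OPP} M.~Ortaggio, V.~Pravda and A.~Pravdov\'a, Algebraic classification of higher dimensional spacetimes based on null alignment, Class. Quantum Grav. 30 (2013) 013001.
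\bibitem{Pecastaing} V.~Pecastaing, On two theorems about local automorphisms of geometric structures, arXiv:1402.5048.
\bibitem{PR} R.~Ponge and H.~Reckziegel, Twisted products in pseudo-Riemannian geometry, Geom. Dedicata 48 (1993) 15--25.
\bibitem{VSI4} V.~Pravda, A.~Pravdov\'a, A.~Coley and R.~Milson, All spacetimes with vanishing curvature invariants, Class. Quantum Grav. 19 (2002) 6213--6236.
\bibitem{Singer} I.~M.~Singer, Infinitesimally homogeneous spaces, Comm. Pure Appl. Math. 13 (1960) 685--697.
\bibitem{Zeghib} A.~Zeghib, Isometry groups and geodesic foliations of Lorentz manifolds. Part II: Geometry of analytic Lorentz manifolds with large isometry groups, arXiv:dg-ga/9711020.
\end{thebibliography}

\end{document}
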